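\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sat}{\mathrm{sat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{On the saturation number and the saturation spectrum\\ for triangulations of a convex polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph drawn with straight edges on the vertices of a convex $n$-gon is \emph{saturated} if it contains no triangulation of the polygon and is maximal with this property. Garber, Keller, Nissenbaum and Aviram (2025) proved that for some constant $C$ and all large $n$, every integer between $Cn\log_2 n$ and the maximum $\binom n2-(n-2)$ is the number of edges of a saturated graph. Their computation gives $C=4.75+o(1)$.

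We prove the asymptotically sharp form of this theorem. The minimum number of edges in a saturated graph is $(\gamma+o(1))n\log_2 n$, where $\gamma$ is the optimal rate in a cyclic covering problem and satisfies $1.29<\gamma<1.73$, and all sizes from $(\gamma+o(1))n\log_2 n$ up to the maximum occur. Moreover, outside a set of values of $n$ of arbitrarily small density, all sizes occur already from $O(\log^2 n)$ above the exact minimum.
\end{abstract}

\section{Introduction}

\textbf{Triangulation-free convex geometric graphs.}
Let $P$ be a convex $n$-gon, $n\ge4$. We consider \emph{convex geometric graphs} on $P$, that is, sets of sides and diagonals of $P$. Such a graph is \emph{triangulation-free} if it omits a diagonal of every triangulation of $P$. By a result of Aichholzer et al.~\cite{Aich}, the largest triangulation-free graphs have
\[
\ex(n)=\binom n2-(n-2)
\]
edges. The graphs attaining this bound were described by Keller and Stein~\cite{KS} and by Ali et al.~\cite{Ali}.

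\medskip\noindent\textbf{Saturation problems.}
A triangulation-free graph is \emph{saturated} if no larger graph on $P$ is triangulation-free. The \emph{saturation spectrum} $S(n)$ is the set of numbers of edges of saturated graphs on $P$, and the \emph{saturation number} is $\sat(n)=\min S(n)$. For abstract graphs, saturation numbers go back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}, and spectra to Barefoot et al.~\cite{Barefoot}.

For triangulations, these questions were first considered by Garber, Keller, Nissenbaum and Aviram~\cite{GKNA}. They work with the complements of saturated graphs, called \emph{saturated blockers}, and prove the following. (All logarithms in this paper are to base $2$.)

\begin{theorem}[{\cite[Theorem 1.3]{GKNA}}]\label{thm:old}
There is a constant $C>0$ such that for all sufficiently large $n$, every integer $t$ with $n-2\le t\le \frac{n^2}{2}-Cn\log n$ is the size of a saturated blocker in a convex $n$-gon.
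\end{theorem}

The proof is based on repeated halving of the polygon, and the computation in~\cite{GKNA} gives $C=\frac{19}{4}+o(1)$. That paper contains no lower bound on $\sat(n)$, and we know of no later bound in either direction.

\medskip\noindent\textbf{Covering pairs by paths of length two.}
The function $n\log n$ appears in several problems in which all pairs of vertices have to be joined by short paths. A graph on $\{1,\dots,n\}$ in which every pair is joined by an increasing path of at most two edges needs $\Omega(n\log n)$ edges (see Alon and Schieber~\cite{AS}). Katona and Szemer\'edi~\cite{KSz} proved a bound of this order for oriented graphs of diameter two, where the minimum is now known to be $(1+o(1))n\log n$~\cite{FHPZ,BS}. Bo\v{s}kovi\'c and Keszegh~\cite{BK} recently applied such bounds to saturation of oriented graphs.

Our problem is of the same kind. A diagonal that completes a triangulation lies in two triangles, so its ends are joined by a path of length two on \emph{each} of its sides. One side already forces $\Omega(n\log n)$ edges, by the first result above. The leading constant depends on how well the two sides can share their edges, and the next definition measures this.

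\medskip\noindent\textbf{Our results.}
An \emph{$m$-scheme} consists of finitely many distinct points on a circle, of which $m$ are called \emph{terminals} and the others \emph{hubs}, and of two \emph{disjoint} sets of terminals $A_h,B_h$ for every hub $h$. We require that every ordered pair $(u,v)$ of distinct terminals is \emph{served} by some hub $h$, meaning that
\[
u\in A_h,\qquad v\in B_h,\qquad \text{$h$ lies on the clockwise arc from $u$ to $v$}.
\]
The \emph{cost} of the scheme is $\sum_h(|A_h|+|B_h|)$. Schemes exist, as each ordered pair can be given its own hub. Let $c(m)$ be the minimum cost of an $m$-scheme, and put
\[
\gamma=\inf_{m\ge2}\frac{c(m)}{m\log m}.
\]
Our first result says that this constant governs the saturation number.

\begin{theorem}\label{thm:number}
We have $\sat(n)=(\gamma+o(1))\,n\log n$, and
\[
1.292<\tfrac12\log 6\le\gamma\le\frac{4}{\log 5}<1.723 .
\]
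\end{theorem}

In the proof, we extract schemes from an arbitrary saturated graph, and conversely, we realize an arbitrary scheme inside a saturated graph with a bounded number of extra edges per terminal. The realization, which is the main step, uses a circulant digraph defined modulo $5$. It is then iterated by a substitution operation that generalizes the nesting construction of~\cite[Proposition 3.2]{GKNA}.

\medskip
Our second result shows that gaps in the spectrum can occur only near its lower end.

\begin{theorem}\label{thm:spectrum}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ and all sufficiently large $n$, the spectrum $S(n)$ contains every integer $t$ with $(\gamma+\varepsilon)n\log n\le t\le\ex(n)$.
\item[(b)] For every $\delta>0$ there is a constant $K$ such that for all sufficiently large $N$, at least $(1-\delta)N$ of the integers $4\le n\le N$ have the following property: $S(n)$ contains every integer $t$ with $\sat(n)+K\log^2n\le t\le \ex(n)$.
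\end{enumerate}
\end{theorem}

Passing to complements in Theorems~\ref{thm:number} and~\ref{thm:spectrum}(a), we obtain the threshold for the constant in Theorem~\ref{thm:old}.

\begin{corollary}
The conclusion of Theorem~\ref{thm:old} holds for every $C>\gamma$, and fails for every $C<\gamma$. In particular, it holds for $C=1.73$ and fails for $C=1.29$.
\end{corollary}

\begin{remark}
We do not determine the numerical value of $\gamma$ beyond the bounds above. By definition, any single $m$-scheme of cost less than $4m\log_5m$ would improve the upper bound. We also leave open whether $S(n)$ has any gaps at all when $n$ is large.
\end{remark}

Section~\ref{sec:prelim} fixes the terminology and collects three basic observations. Theorem~\ref{thm:number} is proved in Section~\ref{sec:number}, and Theorem~\ref{thm:spectrum} in Section~\ref{sec:spectrum}. The proofs do not use Theorem~\ref{thm:old}.

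\section{Preliminaries and notations}\label{sec:prelim}

\noindent\textbf{Standard definitions.}
A saturated graph contains all sides of its polygon. We therefore assume from now on that all our convex geometric graphs contain the sides, and we count the sides among the edges of a triangulation. We write $e(G)$ for the number of edges of $G$. The $4$-cycle is the only saturated graph on four vertices.

The predecessor and the successor of a vertex $v$ in the clockwise order are denoted by $v^-$ and $v^+$. A triple $(u,w,v)$ of distinct vertices is \emph{clockwise} if $w$ is met on the clockwise way from $u$ to $v$. We write $[a,b]$ for the set of integers $t$ with $a\le t\le b$.

\medskip\noindent\textbf{Filled pairs.}
For distinct vertices $u,v$, let $P[u,v]$ be the polygon with vertices $u,u^+,\dots,v$. The ordered pair $(u,v)$ is \emph{filled} in a graph $G$ if $v=u^+$, or if $P[u,v]$ has a triangulation all of whose edges, except possibly $uv$, belong to $G$.

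\medskip\noindent\textbf{Linked pairs.}
In a digraph on the vertices of a convex polygon, the ordered pair $(u,v)$ is \emph{linked via $w$} if $(u,w,v)$ is clockwise and $u\to w\to v$. Two vertices $u,v$ are \emph{doubly linked} if both $(u,v)$ and $(v,u)$ are linked.

\begin{observation}\label{obs:filled}
Let $u,v$ be distinct vertices of $G$.
\begin{enumerate}
\item[(a)] If $v\ne u^+$, then $(u,v)$ is filled if and only if there is a clockwise triple $(u,w,v)$ such that $uw,wv\in E(G)$ and both $(u,w)$ and $(w,v)$ are filled.
\item[(b)] If $G$ is triangulation-free and $uv\in E(G)$, then at most one of $(u,v),(v,u)$ is filled. If $G$ is saturated and $uv\notin E(G)$, then both are filled.
\end{enumerate}
\end{observation}

\begin{proof}
In (a), $w$ is the third vertex of the triangle on the side $uv$ of $P[u,v]$. For (b), both pairs are filled exactly when $G+uv$ contains a triangulation that uses $uv$.
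\end{proof}

\begin{observation}\label{obs:contract}
Partition the vertices of a triangulated convex polygon into $r\ge3$ sets of consecutive vertices. Contracting every set to a point, and discarding loops and repeated edges, yields a triangulation of the $r$-gon.
\end{observation}

\begin{proof}
Contract one side at a time. The triangle on that side collapses, and the other triangles form a triangulation of the smaller polygon.
\end{proof}

The last observation provides saturated graphs with prescribed non-edges.

\begin{observation}\label{obs:digraph}
Let $D$ be a digraph on the vertices of a convex polygon with at least four vertices, such that:
\begin{enumerate}
\item[(D1)] $u\to u^+$ for every vertex $u$;
\item[(D2)] for every other arc $u\to v$, the pair $(u,v)$ is linked;
\item[(D3)] there is no cycle $u\to v\to u$, and no cycle $u\to w\to v\to u$ with $(u,w,v)$ clockwise.
\end{enumerate}
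Then there is a saturated graph on the same polygon in which no two doubly linked vertices are adjacent.
\end{observation}

\begin{proof}
Let $G$ be the underlying graph of $D$. Both inductions below are on the number of vertices of $P[u,v]$. By (D2), Observation~\ref{obs:filled}(a) and induction, $(u,v)$ is filled in $G$ whenever $u\to v$. Hence every linked pair is filled as well.

Conversely, we claim that if $uv\in E(G)$ and $(u,v)$ is filled, then $u\to v$. For $v=u^+$ this is (D1). Otherwise, Observation~\ref{obs:filled}(a) and induction show that $(u,v)$ is linked. Then (D3) excludes $v\to u$, and so $u\to v$.

If $G$ contained a triangulation, then $(u^+,u)$ would be filled, giving a cycle $u\to u^+\to u$. Thus $G$ is triangulation-free, and it extends to a saturated graph $F$. A doubly linked pair is filled in both directions in $F$, so it is a non-edge by Observation~\ref{obs:filled}(b).
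\end{proof}

\section{The saturation number}\label{sec:number}

This section contains the proof of Theorem~\ref{thm:number}. We describe the constructions first, then estimate $\gamma$, and finally compare $\sat(n)$ with $\gamma n\log n$.

\subsection{The building blocks}

We use three constructions. The first is \emph{doubling} a vertex $v$: it is replaced by two consecutive vertices $v',v''$, which are joined to each other and to all neighbors of $v$.

\begin{proposition}\label{prop:double}
Doubling a vertex $v$ of a saturated graph $F$ yields a saturated graph $G$ with $e(F)+\deg_F(v)+1$ edges.
\end{proposition}

\begin{proof}
Let $\pi$ be the map contracting $v'v''$ to $v$. By Observation~\ref{obs:contract}, $\pi$ would send a triangulation in $G$ to a triangulation in $F$, so $G$ is triangulation-free. Let $f$ be a non-edge of $G$. Up to reflection, $v''$ is the successor of $v'$ and $v''\notin f$. As $\pi(f)$ is a non-edge of $F$, there is a triangulation in $F+\pi(f)$. Renaming $v$ as $v'$ and attaching the triangle $v'v''v^+$ turns it into a triangulation in $G+f$.
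\end{proof}

The second construction puts one saturated graph in place of a vertex of another. Let $x$ be a vertex of $F$ such that $p=x^-$ and $q=x^+$ are \emph{not} adjacent, and let $H$ be a graph with vertices $u_1,\dots,u_k$ in clockwise order, $k\ge4$. Delete $x$ and insert $u_1,\dots,u_k$ between $p$ and $q$. Define a map $\pi$ onto $V(F)$ by
\[
\pi(u_1)=p,\qquad \pi(u_2)=\dots=\pi(u_{k-1})=x,\qquad \pi(u_k)=q,
\]
and $\pi(w)=w$ for all other vertices. Let $G$ be the graph that induces $H$ on $V(H)$, and in which two distinct vertices, not both in $V(H)$, are adjacent exactly when their images are equal or adjacent in $F$. We say that $G$ is obtained by \emph{substituting $H$ at $x$}, and we call $u_2,\dots,u_{k-1}$ the \emph{inner} vertices of $H$.

\begin{proposition}\label{prop:subst}
If $F$ and $H$ are saturated, then so is $G$, and
\[
e(G)=e(F)+e(H)+(k-3)\deg_F(x)+\deg_F(p)+\deg_F(q).
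\]
\end{proposition}

\begin{proof}
Outside $V(H)$, each inner vertex has $\deg_F(x)$ neighbors, $u_1$ has $\deg_F(p)$ neighbors, and $u_k$ has $\deg_F(q)$ neighbors. This gives the formula.

Suppose that $G$ contains a triangulation $T$. If $u_1u_k\in T$, then $T$ restricts to a triangulation in $H$, which is impossible. Every edge of $G$ other than $u_1u_k$ is mapped by $\pi$ to an edge of $F$ or to a single vertex. Hence, by Observation~\ref{obs:contract}, $\pi(T)$ is a triangulation in $F$, which is impossible too.

It remains to find a triangulation in $G+f$ for every non-edge $f$. If $f\not\subseteq V(H)$, then $\pi(f)$ is a non-edge of $F$, and we fix a triangulation $T$ in $F+\pi(f)$. Up to reflection, there are three cases. In all of them, $p^-$ and $q^+$ refer to $F$.
\begin{enumerate}
\item[(1)] $f\subseteq V(H)$. A triangulation in $F+pq$ must use $pq$, so it contains the triangle $pxq$. Remove $x$ from it, and rename $p,q$ as $u_1,u_k$. Attach a triangulation in $H+f$ along $u_1u_k$, and attach the triangles $p^-pu_1$ and $u_kqq^+$.

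\item[(2)] $f\not\subseteq V(H)$ and $u_1,u_k\notin f$. Let $u_i$ be the end of $f$ in $V(H)$ if there is one, and let $i=2$ otherwise. In $T$, rename $x$ as $u_i$. Triangulate $P[p,u_i]$ by the fan from $p$, and $P[u_i,q]$ by the fan from $q$.

\item[(3)] $f\not\subseteq V(H)$ and $u_1\in f$. In $T$, rename $p,x$ as $u_1,u_2$. Attach the triangle $p^-pu_1$, and triangulate $P[u_2,q]$ by the fan from $q$.
\end{enumerate}
In each case we obtain a triangulation whose edges, apart from $f$, belong to $G$ by the definition of $G$.
\end{proof}

The third construction turns a scheme into a saturated graph. Its terminals become vertices of small total degree at which substitution is allowed.

\begin{proposition}\label{prop:realize}
For every $m\ge2$ there exist a saturated graph $F$ with at least $2m$ vertices and a set $X$ of $m$ of its vertices, such that:
\begin{enumerate}
\item[(a)] $x^-x^+\notin E(F)$ for every $x\in X$;
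\item[(b)] for distinct $x,y\in X$, the vertex $x$ is adjacent to none of $y^-,y,y^+$;
\item[(c)] $\sum_{x\in X}\deg_F(x)\le c(m)+42m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an $m$-scheme of cost $c(m)$, and let $N$ be $50$ times its total number of terminals and hubs. Place the elements of $\mathbb Z_N$ clockwise on a circle, and identify the terminals and the hubs, in their cyclic order, with the multiples of $50$. For every terminal $p$, delete the points $p+1$ and $p+2$, and put a single new vertex $x_p$ between $p$ and $p+3$. Let $X$ be the set of new vertices, and call the remaining elements of $\mathbb Z_N$ \emph{ordinary}. There are $N-m\ge2m$ vertices in all. For $u,v\in\mathbb Z_N$, let $d(u,v)\in[0,N-1]$ be the residue of $v-u$.

We define a digraph $D$ with four kinds of arcs.
\begin{itemize}
\item \emph{Short arcs:} $u\to v$ for ordinary $u,v$ with $d(u,v)\in\{1,2,4,5,10\}$.
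\item \emph{Long arcs:} $u\to v$ for ordinary $u,v$ with $d(u,v)\equiv1\pmod5$ and $6\le d(u,v)\le N-24$, except that for every hub $h$ we omit the arcs
\begin{equation}\label{eq:omit}
h\to p-4\quad(p\in A_h)\qquad\text{and}\qquad p+4\to h\quad(p\in B_h).
\end{equation}
\item \emph{Gate arcs:} $u\to x_p$ for $u\in\{p-4,\dots,p\}$, and $x_p\to v$ for $v\in\{p+3,\dots,p+7\}$. These ten ordinary vertices are the \emph{gates} of $x_p$.
\item \emph{Hub arcs:} $x_p\to h$ for $p\in A_h$, and $h\to x_p$ for $p\in B_h$.
\end{itemize}
Every omitted arc has a hub at one end and a gate at the other, and its tail is congruent to $0$ or $4$ modulo $50$. Condition (D1) of Observation~\ref{obs:digraph} clearly holds. We check the other two conditions, and then find the doubly linked pairs that we need.

\medskip\noindent\textbf{Step 1: Condition (D2).}
A gate arc $u\to x_p$ with $u\ne p$ is linked via $u+1$, and a gate arc $x_p\to v$ with $v\neq p+3$ is linked via $v-1$. A hub arc $x_p\to h$ is linked via $p+4$; here the long arc $p+4\to h$ is present because $p\notin B_h$. In the same way, a hub arc $h\to x_p$ is linked via $p-4$.

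Now let $u\to v$ be an arc between ordinary vertices. If $2\le d(u,v)\le10$, split $d(u,v)$ as
\[
2=1+1,\qquad 4=2+2,\qquad 5=1+4,\qquad 6=1+5,\qquad 10=5+5,
\]
and let $w\in\mathbb Z_N$ be the corresponding intermediate point. If $w$ is ordinary, then $(u,v)$ is linked via $w$. Otherwise $w\in\{p+1,p+2\}$ for a terminal $p$. As $u$ and $v$ are within distance $5$ of $w$, they are gates of $x_p$, and $(u,v)$ is linked via $x_p$.

Suppose that $d(u,v)\ge11$. If $u$ is a hub, then $(u,v)$ is linked via $u+5$, which is ordinary and is not the tail of an omitted arc. If $u$ is not a hub, choose $w\in\{v-5,v-10\}$ with $w\not\equiv0,1,2\pmod{50}$. Then $w$ is ordinary and is not a hub, and $d(u,w)\equiv1\pmod 5$. Hence $u\to w\to v$, as required.

\medskip\noindent\textbf{Step 2: Condition (D3).}
Consider first a forbidden cycle on ordinary vertices. The values of $d$ on its two or three arcs add up to $N$, which is divisible by $5$. If at most one arc is long, the sum is at most $(N-24)+20<N$. If all arcs are long, the sum is $2$ or $3$ modulo $5$. If two arcs are long and one is short, then the short one has $d\equiv3\pmod5$, and there is no such short arc.

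Since $A_h\cap B_h=\emptyset$ for all $h$, no $x_p$ lies on a cycle of length two. Suppose that $u\to x_p\to v\to u$. Each of $u,v$ is a hub or a gate of $x_p$.
\begin{itemize}
\item If both are gates, then $d(v,u)\ge N-11$. If both are hubs, then $d(v,u)$ is a multiple of $50$. No arc has such a value of $d$.
\item If $u$ is a hub and $v$ is a gate, then $p\in B_u$ and $d(v,u)\ge43$. So $v\to u$ is long, which forces $v=p+4$. This arc was omitted in~\eqref{eq:omit}.
\item If $v$ is a hub and $u$ is a gate, then $p\in A_v$ and $d(v,u)\ge46$. So $v\to u$ is long, which forces $u=p-4$. This arc was omitted as well.
\end{itemize}

\medskip\noindent\textbf{Step 3: Doubly linked pairs.}
Fix a terminal $p$. The vertices $x_p^-=p$ and $x_p^+=p+3$ are doubly linked, by the paths $p\to x_p\to p+3$ and $p+3\to p+24\to p$. For any other terminal $q$, the vertices $x_p$ and $x_q$ are doubly linked via hubs that serve $(p,q)$ and $(q,p)$.

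Let $v\notin\{p-20,\dots,p+23\}$ be an ordinary vertex which is not a hub with $p\in A_v\cup B_v$. Choose gates $y\in\{p-4,\dots,p\}$ and $z\in\{p+3,\dots,p+7\}$ with
\[
d(v,y)\equiv d(z,v)\equiv1\pmod5 .
\]
By the position of $v$, both values lie in $[6,N-24]$, and by the second assumption on $v$, neither $v\to y$ nor $z\to v$ was omitted. The paths $v\to y\to x_p$ and $x_p\to z\to v$ show that $v$ and $x_p$ are doubly linked. This applies in particular to $v=q$ and $v=q+3$ for every terminal $q\ne p$.

\medskip
Let $F$ be the saturated graph given by Observation~\ref{obs:digraph}. Step 3 yields (a) and (b). It also shows that a neighbor of $x_p$ in $F$ is either one of the $42$ ordinary vertices in $\{p-20,\dots,p+23\}$, or a hub $h$ with $p\in A_h\cup B_h$. Summing over $p$ gives (c).
\end{proof}

\subsection{Estimating the constant $\gamma$}

For the upper bound we use a system of five set pairs and a product construction. Without the cyclic order, both are known from the theory of cross-intersecting set pairs; see F\"uredi, Gy\'arf\'as and Kir\'aly~\cite{FGK}.

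\begin{lemma}\label{lem:gamma-up}
We have $\gamma\le4/\log5$. Furthermore, for every $\varepsilon>0$ there is $m\ge2$ such that $c(m)+42m\le(\gamma+\varepsilon)m\log m$.
\end{lemma}

\begin{proof}
Take the terminals $i\in\mathbb Z_5$ in clockwise order, put a hub $h_i$ between $i$ and $i+1$, and set
\[
A_{h_i}=\{i-1,i\},\qquad B_{h_i}=\{i+1,i+3\}.
\]
The pairs $(i,i+1)$ and $(i,i+3)$ are served by $h_i$, and the pairs $(i,i+2)$ and $(i,i+4)$ by $h_{i+1}$. Thus $c(5)\le20$, which proves the first claim.

Given an $m$-scheme and a $k$-scheme, replace each terminal of the first by a short arc carrying a copy of the second, in the same cyclic order. In the sets $A_h,B_h$ of the first scheme, replace each terminal by all $k$ terminals of its copy. Pairs from different copies are served by the hubs of the first scheme, and pairs from one copy by the hubs of that copy. Hence $c(mk)\le k\,c(m)+m\,c(k)$, and so $c(m^r)/m^r\le r\,c(m)/m$ for all $r\ge1$. For the second claim, choose $m_0$ with $c(m_0)\le(\gamma+\frac\varepsilon2)m_0\log m_0$, and let $m$ be a power of $m_0$ with $\frac\varepsilon2\log m\ge42$.
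\end{proof}

For the lower bound we apply the random selection argument of Hansel~\cite{Hansel} and of Katona and Szemer\'edi~\cite{KSz} twice. The second application uses a biased coin, as in Tuza's set-pair inequality~\cite{Tuza}.

\begin{lemma}\label{lem:gamma-low}
We have $\gamma\ge\frac12\log6$.
\end{lemma}

\begin{proof}
Take an $m$-scheme and cut the circle at an unused point, so that the clockwise order becomes a linear order. An \emph{incidence} is a pair $(u,h)$ with $u\in A_h\cup B_h$. Its type is \emph{forward} if $u\in A_h$ and $u<h$, or if $u\in B_h$ and $h<u$. Otherwise its type is \emph{backward}. Let $\alpha(u)$ and $\beta(u)$ be the numbers of forward and backward incidences of the terminal $u$, and let $\alpha,\beta$ be their averages over the terminals. The cost of the scheme is $m(\alpha+\beta)$.

For each hub, choose its left or right side uniformly and independently. Select a terminal $u$ if it lies on the chosen side of $h$ for every forward incidence $(u,h)$. For terminals $u<v$, a hub serving $(u,v)$ lies between them and has forward incidences with both. So at most one terminal is selected, and $\sum_u2^{-\alpha(u)}\le1$. By the inequality of arithmetic and geometric means,
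\begin{equation}\label{eq:first}
\alpha\ge\log m .
\end{equation}

Next, independently label each hub forward with probability $\frac34$ and backward with probability $\frac14$. Select a terminal if each of its incidences has the type given by the label of the hub. For terminals $u<v$, a hub $h$ serving $(v,u)$ has $v\in A_h$ and $u\in B_h$, and it satisfies $h<u$ or $h>v$. In both cases, the incidences $(u,h)$ and $(v,h)$ have different types. Again at most one terminal is selected, so $\sum_u(\frac34)^{\alpha(u)}(\frac14)^{\beta(u)}\le1$, and
\begin{equation}\label{eq:second}
(2-\log3)\,\alpha+2\beta\ge\log m .
\end{equation}
Adding $\log 3$ times \eqref{eq:first} to \eqref{eq:second} gives $2(\alpha+\beta)\ge\log6\cdot\log m$.
\end{proof}

\subsection{Proving the asymptotic formula}

\subsubsection{The lower bound}

In a saturated graph, every vertex may act both as a terminal and as a hub, so a direct count would charge each edge twice. We avoid this by separating the vertices according to their degrees, an idea familiar from the study of oriented graphs of diameter two (cf.~\cite{FHPZ,BS}).

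\begin{lemma}\label{lem:lower}
We have $\sat(n)\ge\gamma n\log n-O(n\log\log n)$.
\end{lemma}

\begin{proof}
Let $G$ be a saturated graph on $n$ vertices, with $n$ large. Since $\gamma<2$, we may assume that $e(G)\le2n\log n$. Let $Q$ be the set of vertices of degree greater than $\log^2n$, and let $W=V(G)\setminus Q$. Then $|Q|\le4n/\log n$. In the induced graph $G[W]$, each vertex has at most $\log^4n$ other vertices within distance two. Greedy coloring therefore partitions $W$ into non-empty sets $I_1,\dots,I_r$, where $r\le\log^4n+1$, such that two vertices of the same set are non-adjacent and have no common neighbor in $W$.

Fix one of these sets $I$, with $|I|\ge2$. For $h\in Q$, put
\[
A_h=\{u\in I: uh\in E(G),\ (u,h)\text{ is filled}\},\qquad
B_h=\{v\in I: hv\in E(G),\ (h,v)\text{ is filled}\}.
\]
By Observation~\ref{obs:filled}(b), these two sets are disjoint, and every ordered pair $(u,v)$ of distinct vertices of $I$ is filled. The vertex $w$ supplied for $(u,v)$ by Observation~\ref{obs:filled}(a) is a common neighbor of $u$ and $v$. Hence it lies in $Q$, and it serves $(u,v)$. We have obtained a scheme with terminals $I$ and hubs $Q$, whose cost is at most the number of edges between $I$ and $Q$. This number is therefore at least $\gamma|I|\log|I|$, a bound which is trivial for $|I|=1$.

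The edges counted for different sets are distinct. By convexity,
\[
e(G)\ge\gamma\sum_{j=1}^r|I_j|\log|I_j|\ge\gamma|W|\log\frac{|W|}{r}\ge\gamma n\log n-O(n\log\log n).\qedhere
\]
\end{proof}

\subsubsection{The upper bound}

\begin{lemma}\label{lem:upper}
For every $\varepsilon>0$ there is $n_1$ such that $\sat(n)\le(\gamma+2\varepsilon)n\log n+n_1n$ for all $n\ge4$.
\end{lemma}

\begin{proof}
Fix $m$ as in Lemma~\ref{lem:gamma-up}, take $F$ and $X$ from Proposition~\ref{prop:realize}, and let $n_F=|V(F)|$. Choose $n_1\ge n_F+3m$ with $\binom{n_F+m}{2}\le\varepsilon n_1$. We use induction on $n$. The claim is trivial for $n\le n_1$.

For $n>n_1$, write $n-(n_F-m)=\sum_{x\in X}k_x$, where the integers $k_x$ differ by at most one. Then $k_x\ge4$, and $k_x\le n/m$ because $n_F\ge2m$. For each $x\in X$ in turn, substitute at $x$ a saturated graph $H_x$ with $k_x$ vertices and $\sat(k_x)$ edges. By Proposition~\ref{prop:realize}(b), a substitution at $y\ne x$ does not change the neighborhood of $x$, or of an inner vertex of $H_x$ if $H_x$ is already in place. It also does not join $x^-$ to $x^+$. Hence all substitutions are allowed, and Proposition~\ref{prop:subst} gives a saturated graph on $n$ vertices.

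Each inner vertex of $H_x$ has $\deg_F(x)$ neighbors outside $H_x$, and exactly $n_F+m$ vertices are not inner vertices of any $H_x$. Consequently,
\[
\sat(n)\le\sum_{x\in X}\sat(k_x)+\frac nm\sum_{x\in X}\deg_F(x)+\binom{n_F+m}{2}
\le\sum_{x\in X}\sat(k_x)+(\gamma+2\varepsilon)n\log m .
\]
By induction, $\sum_x\sat(k_x)\le(\gamma+2\varepsilon)n\log\frac nm+n_1n$, and the claim follows.
\end{proof}

Theorem~\ref{thm:number} follows from Lemmas~\ref{lem:gamma-up}--\ref{lem:upper}.

\section{The saturation spectrum}\label{sec:spectrum}

We now prove Theorem~\ref{thm:spectrum}. We treat three ranges of the number $t$ of edges, starting with the densest graphs.

\subsection{The range $[0.39n^2,\ \ex(n)]$}

The following lemma is a weak form of \cite[Lemma 3.3]{GKNA}. We include the construction of that paper, expressed through doubling.

\begin{lemma}[\cite{GKNA}]\label{lem:top}
For all sufficiently large $n$, we have $[0.39n^2,\ex(n)]\subseteq S(n)$.
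\end{lemma}

\begin{proof}
Let $1\le a<\lfloor n/4\rfloor$ and $1\le j\le n-2a-2$. By repeated doubling, turn the vertices of the $4$-cycle into classes of sizes $a$, $a+1$, $n-2a-1-j$ and $j$, in this order. The result is saturated by Proposition~\ref{prop:double}. Its non-edges are the pairs from opposite classes, and their number is $b_a+j$, where $b_a=a(n-2a-1)$. Since $b_{a+1}-b_a=n-4a-3\le n-2a-2$, the number of non-edges takes every value from $b_1+1=n-2$ to $b_{\lfloor n/4\rfloor}=\frac{n^2}{8}-O(n)$. As $\frac12-\frac18<0.39$, the lemma follows.
\end{proof}

\subsection{The range $[(\gamma+\varepsilon)n\log n,\ 0.39n^2]$}

Here we combine a sparsest saturated graph with a dense one, whose number of edges can be adjusted by Lemma~\ref{lem:top}.

\begin{lemma}\label{lem:middle}
For every $\varepsilon>0$ and all sufficiently large $n$, we have $[(\gamma+\varepsilon)n\log n,\,0.39n^2]\subseteq S(n)$.
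\end{lemma}

\begin{proof}
Let $4\le k\le n-6$ and $k'=n-2-k$. Substitute saturated graphs $H$ and $H'$, on $k$ and $k'$ vertices, at two opposite vertices of the $4$-cycle. (This is the construction of \cite[Proposition 3.2]{GKNA} with two side classes of size $3$.) By Proposition~\ref{prop:subst}, the first substitution gives $e(H)+2k+2$ edges. The second vertex then has degree $4$, and its predecessor and successor have degree $k$. So the final graph has $e(H)+e(H')+4n-18$ edges. Taking $H'$ as sparse as possible, we get
\begin{equation}\label{eq:sum}
s+\sat(n-2-k)+4n-18\in S(n)\qquad\text{for every }s\in S(k).
\end{equation}

Let $t$ be in the given range. Put $\varphi(j)=\gamma j\log j$, $k_0=\lceil\sqrt{\varepsilon n\log n}\,\rceil$, and
\[
\psi(k)=0.44k^2+\varphi(n-2-k)+4n-18 .
\]
For large $n$ we have $\psi(k_0)\le(\gamma+0.45\varepsilon)n\log n+4n<t<\psi(n-6)$. Also, $\psi(k+1)-\psi(k)\le0.44(2k+1)\le n$. Hence there is $k\in[k_0,n-6]$ with $0\le t-\psi(k)\le n$.

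By Theorem~\ref{thm:number}, the quantity $E_n=\max_{4\le j\le n}|\sat(j)-\varphi(j)|$ is $o(n\log n)$. Since $k^2\ge\varepsilon n\log n$, the integer $s=t-\sat(n-2-k)-4n+18$ satisfies
\[
|s-0.44k^2|\le n+E_n\le0.05k^2
\]
for large $n$. Thus $0.39k^2\le s\le0.49k^2\le\ex(k)$, and $s\in S(k)$ by Lemma~\ref{lem:top}. Now \eqref{eq:sum} gives $t\in S(n)$.
\end{proof}

Lemmas~\ref{lem:top} and~\ref{lem:middle} prove Theorem~\ref{thm:spectrum}(a).

\subsection{The range $[\sat(n)+K\log^2n,\ \sat(n)+n\log n]$}

Near the minimum, the $4n-18$ additional edges in \eqref{eq:sum} are too many. Instead, we double vertices of low degree in a slightly smaller extremal graph. We use Gauss's theorem that every non-negative integer is a sum of three triangular numbers, that is, numbers $\binom a2$ with $a\ge1$.

\begin{lemma}\label{lem:twins}
Let $n$ be sufficiently large and let $k\in[12,n^{2/3}]$. There is $d\in[0,8\log n]$ such that
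\[
\sat(n-k)+k(d+1)+r\in S(n)\qquad\text{for every } r\in[0,k^2/32].
\]
\end{lemma}

\begin{proof}
Take a saturated graph with $n-k\ge n/2$ vertices and $\sat(n-k)$ edges. By Theorem~\ref{thm:number}, its average degree is at most $4\log n$, so at least $n/4$ vertices have degree at most $8\log n$. Among them, $\Omega(n/\log n)$ have the same degree $d$, and these contain an independent set of size $\Omega(n/\log^2n)$. We can therefore fix pairwise non-adjacent vertices $v_1,\dots,v_k$ of degree $d$.

Write $r=\binom{a_1}2+\binom{a_2}2+\binom{a_3}2$ with $a_i\ge1$. Then $a_i\le\sqrt{2r}+1\le\frac k4+1$, so $a_1+a_2+a_3\le k$. Append terms equal to $1$ to obtain positive integers $a_1,\dots,a_\ell$, $\ell\le k$, with $\sum a_i=k$ and $\sum\binom{a_i}2=r$. Now double each $v_i$, $i\le\ell$, exactly $a_i$ times. As the $v_i$ are non-adjacent, the $j$-th doubling of $v_i$ adds $d+j$ edges. The resulting graph is saturated by Proposition~\ref{prop:double}, it has $n$ vertices, and the number of added edges is
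\[
\sum_{i=1}^{\ell}\left(a_i(d+1)+\binom{a_i}2\right)=k(d+1)+r .\qedhere
\]
\end{proof}

To apply the lemma, we need $\sat(n-k)$ to be close to $\sat(n)$. We do not know that $\sat$ is monotone, but a standard count of record values gives enough control for most $n$.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(b)]
Let $N$ be large, and put
\[
L=9\log N,\qquad \lambda=L/\delta,\qquad K=\bigl(162(1+1/\delta)\bigr)^2 .
\]
By Theorem~\ref{thm:number}, for every $j\in[4,N]$, a sparsest saturated graph on $j$ vertices has a vertex of degree at most $4\log N$. Doubling this vertex shows that
\begin{equation}\label{eq:step}
\sat(j+1)\le\sat(j)+L\qquad(4\le j\le N).
\end{equation}

Let $g(j)=\sat(j)+\lambda j$, and call $n\in[5,N]$ a \emph{record} if $g(n)>g(j)$ for all $4\le j<n$. The running maximum of $g$ increases only at records, and by \eqref{eq:step}, each increase is at most $\lambda+L$. Its total increase is at least $g(N)-g(4)\ge\lambda(N-4)$. Hence there are at least $(N-4)/(1+\delta)$ records. For large $N$, at least $(1-\delta)N$ of them exceed $\sqrt N$. We show that every record $n>\sqrt N$ has the required property.

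All integers from $\sat(n)+n\log n$ to $\ex(n)$ belong to $S(n)$, by Theorem~\ref{thm:number} and part (a) with $\varepsilon=\frac12$. So let $t=\sat(n)+z$, where $z\in[K\log^2n,\,n\log n]$. Since $\log N\le2\log n$, the choice of $K$ gives $\sqrt z\ge9(\lambda+L)$. Put $k=\lceil8\sqrt z\,\rceil$. Then
\[
12\le k\le9\sqrt z\le n^{2/3}\qquad\text{and}\qquad(\lambda+L)k\le z .
\]
By \eqref{eq:step} and the definition of a record,
\[
\sat(n)-Lk\le\sat(n-k)\le\sat(n)+\lambda k .
\]
Take $d$ from Lemma~\ref{lem:twins}, and note that $d+1\le L$. The integer $r=t-\sat(n-k)-k(d+1)$ satisfies
\[
0\le z-(\lambda+L)k\le r\le z+Lk\le2z\le\frac{k^2}{32}.
\]
Hence $t\in S(n)$ by Lemma~\ref{lem:twins}.
\end{proof}

\end{document}
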